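\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\be{\begin{equation}}
\newcommand\ee{\end{equation}}
\newcommand\p{\partial}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\oF{\overline{\mathcal F}}
\newcommand\cW{\mathcal W}
\newcommand\tD{{\mathtt D}}
\newcommand\tG{{\mathtt G}}
\newcommand\tK{{\mathtt K}}
\newcommand\tw{{\mathtt w}}
\newcommand\tv{{\mathtt v}}
\newcommand\wh{\widehat}
\newcommand\thb{\tilde{\hbar}}
\newcommand\const{\mathrm{const}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

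\title[Complete constraints for higher BGW tau-functions]{Complete W-constraints and cut-and-join operators\\ for higher Br\'ezin--Gross--Witten tau-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which linear equations determine the higher Br\'ezin--Gross--Witten tau-functions $\tau^{(m,N)}$. The $W^{(3)}$-constraints of Alexandrov and Dhara were known to do so for $m\leq 2$. We prove that they do so for every $m$ if $N\neq 0$. They fail for $N=0$, $m\geq 3$, where one quartic equation completes them. For all $m$ and $N$ we give the cut-and-join operators in closed form. We also treat the larger family attached to the curves $x^qy^{m+q}=1$, which contains the potentials of all $\Theta^{r,s}$-classes. With a second set of times, each of its members is determined by three cubic constraints and is generated by finitely many cut-and-join operators from $W_{1+\infty}$. With one set of times, polynomial W-constraints determine it if and only if $m=1$ or $q$ divides $m$.
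\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Topological recursion assembles a partition function from local models, one for each ramification point of the spectral curve. At a simple ramification point the local model is the Kontsevich--Witten or the Br\'ezin--Gross--Witten (BGW) tau-function. Both are determined by Virasoro constraints, and both are generated from the constant $1$ by a cut-and-join operator. At the irregular ramification points of higher order modelled on
\be\label{curve1}
xy^{m+1}=1,\qquad m\in\ZZ_{>0},
\ee
the role of the BGW tau-function is taken by the matrix integrals of Mironov, Morozov and Semenoff \cite{MMS}. Including a logarithmic term with coefficient $N$, they form the family $\tau^{(m,N)}$ of generalized higher BGW tau-functions. The case $m=1$ is treated in \cite{Ale}.

Alexandrov and Dhara \cite[Theorems 2--4]{AD} proved that $\tau^{(m,N)}$ satisfies a family of $W^{(3)}$-constraints. For $m=2$ they showed that these constraints determine the tau-function, and solved them by two cut-and-join operators. For larger $m$ they expected that constraints of all orders up to $m+1$ are needed, and that these combine into a recursion with $m$ operators. For $N=0$ such a system is now known. Chidambaram, Garcia-Failde and Giacchetto \cite{CGG} showed that the $W(\mathfrak{gl}_{m+1})$-constraints of \cite{BBCCN} determine the potential of the negative spin Theta class. This potential was identified with $\tau^{(m,0)}$ in \cite{ABDKS}, see also \cite{GJZ}.

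In this paper we show that the higher constraints are almost never needed. \emph{The $W^{(3)}$-constraints of \cite{AD} determine $\tau^{(m,N)}$ among all formal series if and only if $N\neq0$ or $m\leq2$} (Theorem \ref{T1}). In the remaining case it is enough to add one equation, of order four for every $m$. The reason is that the failure of this quartic equation is a highest weight vector, whose weight is possible for $W(\mathfrak{gl}_{m+1})$ only if $N=0$ and $m\geq3$. We also construct, for all $m$ and $N$, the $m$ cut-and-join operators predicted in \cite{AD} (Theorem \ref{T2}).

The curves \eqref{curve1} belong to the family
\be\label{curve2}
x^qy^{r}=1,\qquad r=m+q,\qquad m,q\in\ZZ_{>0},
\ee
to which we attach tau-functions $\tau^{(m,q,N)}$. For $N=0$ they are the potentials of the $\Theta^{r,s}$-classes, $s=m$, of Bouchard, Chidambaram, Giacchetto and Shadrin \cite{BCGS}. The W-constraints found there are shown to determine the potential for $q=1$ and for $m=1$; for the latter case see also \cite{YZ,BBKN}. In the other cases they reconstruct it from a reduced potential which has to be supplied separately, see \cite{BCGS} and the work of Borot, Bouchard and Datta \cite{BBD}.

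We give a complete description for all $m$, $q$ and $N$, with no coprimality or congruence condition. Once a second set of times is included, three cubic constraints determine the tau-function (Theorem \ref{T3}). There is then a cut-and-join equation with finitely many operators from $W_{1+\infty}$, and we find their least possible number (Theorem \ref{T4}). Finally, we decide when the second set of times can be dropped. The elements of the enveloping algebra of $W_{1+\infty}$ which annihilate $\tau^{(m,q,N)}$ determine it if and only if $m=1$ or $q\mid m$ (Theorem \ref{T5}).

Our main tool is a formal Fourier transform of the kind introduced by Kharchev and Marshakov \cite{KM} and related to the $x$--$y$ swap in \cite{ABDKS}. The idea of regarding such a transform as a solution of the Toda hierarchy, with constraints in two sets of times, is due to Takasaki \cite{Tak}. The passage from constraints to cut-and-join operators follows Morozov and Shakirov \cite{MS} and Zhou \cite{Zhou}. For polynomial potentials, cut-and-join operators from $W_{1+\infty}$ were studied by Wang \cite{Wang}. We use two substantial results without proof, a theorem of Frenkel, Kac, Radul and Wang \cite{FKRW} and Deligne's index formula \cite{Del}. Both are stated where they are applied.

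\subsection{Organization of the paper}
Section \ref{S2} fixes the notation for the KP hierarchy. In Section \ref{S3} we define the tau-functions and two actions of the Weyl algebra related to them. Section \ref{S4} contains the results on the higher BGW tau-functions. The general family is treated with two sets of times in Section \ref{S5} and with one set of times in Section \ref{S6}.

\section{KP hierarchy and infinite matrices}\label{S2}

The material of this section is standard, see \cite{MJD,KR,FKN}. For Schur functions and cores of partitions see \cite{Mac}.

\subsection{Sato Grassmannian}
Let $H=\CC(\!(z^{-1})\!)$, $H_+=\CC[z]$ and $\tD=z\p_z$. Let $\cF=\CC[{\bf t}]$ and $\oF=\CC[\![{\bf t}]\!]$, with $\deg t_k=k$. We identify the Schur function $s_\lambda({\bf t})$ with the wedge $z^{-\lambda_1}\wedge z^{1-\lambda_2}\wedge\cdots$. An operator on $\cF$ has \emph{degree} $k$ if it raises degrees by $k$.

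A \emph{matrix} is a formal sum $\tw=\sum_{k\in\ZZ}z^kw_k(\tD)$ with arbitrary functions $w_k\colon\ZZ\to\CC$. It is \emph{band} if the sum is finite, \emph{bounded} if $w_k=0$ for large $k$, and \emph{negative} if $w_k=0$ for $k\geq0$. Its \emph{corner} is the block which maps nonnegative powers of $z$ to negative ones.

A matrix acts on wedges by the Leibniz rule, the diagonal part being normalized to annihilate $1$. This gives a map $\wh\tw\colon\cF\to\oF$. It preserves $\cF$ if $\tw$ is band and extends to $\oF$ if $\tw$ is bounded. The series $\wh\tw\cdot1$ has no constant term, and it vanishes if and only if the corner of $\tw$ does. For $k>0$,
\be\label{hook}
\wh{z^{-k}v(\tD)}\cdot1=\sum_{i=0}^{k-1}(-1)^iv(i)\,s_{(k-i,1^i)}.
\ee
If both matrices are bounded or one is band, then $[\wh\tw,\wh\tv]-\wh{[\tw,\tv]}$ is a constant. For $\tw=w(\tD)z^k$ and $\tv=z^{-k}v(\tD)$,
\be\label{cocycle}
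[\wh\tw,\wh\tv]=\wh{[\tw,\tv]}+\sum_{i=0}^{k-1}w(i)v(i).
\ee

Suppose that $\tG-1$ is negative. Then $\wh G=\exp\wh{\log\tG}$ is invertible on $\oF$, and $\wh G\cdot1$ is the normalized tau-function of the point $\tG H_+$ of the Sato Grassmannian. For bounded $\tw$,
\be\label{conj}
\wh G\,\wh\tw\,\wh G^{-1}=\wh{\tG\tw\tG^{-1}}+\const,
\ee
and the constant is zero if $\tw$ is negative. For the derivative in a parameter we have $(\p\wh G)\wh G^{-1}=\wh{(\p\tG)\tG^{-1}}$.

\subsection{The algebra $W_{1+\infty}$}
Let $\wh J_k=\wh{z^k}$, so that $\wh J_k=\p/\p t_k$ and $\wh J_{-k}=kt_k$ for $k>0$, and $\wh J_0=0$. The Lie algebra $W_{1+\infty}$ is spanned by the constants and the operators $\wh{z^k\tD^j}$. With $\varsigma(u)=e^{u/2}-e^{-u/2}$, these are given by
\be\label{boson}
\sum_{k\in\ZZ}\zeta^{-k}\,\wh{z^ke^{u(\tD+\frac{k+1}2)}}=\frac1{\varsigma(u)}\Bigl(1-{:}\exp\Bigl(-\sum_{k\neq0}\frac{\varsigma(ku)}k\,\wh J_k\zeta^{-k}\Bigr){:}\Bigr).
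\ee
The \emph{order} of an operator is its degree as a normally ordered expression in the $\wh J_k$. Thus $\wh{z^k\tD^j}$ has order $j+1$. In particular, for $\wh L_k=\frac12\sum_{a+b=k}{:}\wh J_a\wh J_b{:}$ and $\wh M_k=\frac13\sum_{a+b+c=k}{:}\wh J_a\wh J_b\wh J_c{:}$ we have
\be\label{LM}
\wh{z^k\bigl(\tD+\tfrac{k+1}2\bigr)}=-\wh L_k,\qquad
\wh{z^k\bigl(\tD+\tfrac{k+1}2\bigr)^2}=\wh M_k+\frac{k^2-1}{12}\wh J_k.
\ee
The operator $\wh L_0$ is the Euler operator.

\section{Tau-functions and the Weyl algebra}\label{S3}

In this section we introduce the integral transform on which all proofs rest. We fix $m,q\in\ZZ_{>0}$ and $N\in\CC$, and put
\be
r=m+q,\qquad\thb=\frac{r\hbar}q,\qquad\alpha=N+\frac{r-1}2,\qquad\tilde\alpha=N+\frac{q-1}2,\qquad\beta_j=\frac{j-\tilde\alpha}q.
\ee
The parameter $\hbar$ is a nonzero complex number. All our identities are homogeneous, so they can also be expanded in powers of $\hbar$.

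\subsection{Integral transform and tau-functions}
Consider
\be\label{G}
\tG\cdot f(z)=C\,z^{\alpha}e^{-\frac{z^m}{m\hbar}}\int\exp\left(\frac1{r\hbar}\Bigl(z^r\zeta^{-q}+\frac qm\zeta^m\Bigr)\right)f(\zeta)\,\zeta^{-\tilde\alpha}\,\frac{d\zeta}\zeta,
\ee
expanded as a formal Gaussian integral at the critical point $\zeta=z$. With $\zeta=ze^u$ and a suitable constant $C$, this means
\be
\tG\cdot z^j=z^j\left\langle\exp\left((j-\tilde\alpha)u+\frac{z^m}\hbar\Bigl(\frac{me^{-qu}+qe^{mu}-r}{rm}-\frac{qu^2}2\Bigr)\right)\right\rangle,
\ee
where the brackets denote the Gaussian average with $\langle u^2\rangle=-\hbar/(qz^m)$. Hence
\be\label{Gexp}
\tG=1+\sum_{k\geq1}\hbar^kz^{-mk}g_k(\tD)
\ee
with polynomials $g_k$, and $g_1$ has degree two.

\begin{definition}
The tau-function $\tau=\tau^{(m,q,N)}$ is $\wh G\cdot1$. Its point of the Sato Grassmannian is $\cW=\tG H_+$.
\end{definition}

For $q=1$, the substitution $\varphi=1/\zeta$ turns $\tG\cdot z^{j-1}$ into the basis vector $\Phi_j^{(m,N)}$ of \cite[Section 5.1]{AD}. So $\tau^{(m,1,N)}=\tau^{(m,N)}$ is the normalized asymptotic expansion of
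\be\label{MM}
\int[d\Phi]\exp\left(\frac1\hbar{\rm Tr}\Bigl(\frac{\Lambda^{m+1}\Phi}{m+1}+\frac{\Phi^{-m}}{m(m+1)}+\hbar(N-M)\log\Phi\Bigr)\right),
\ee
where the matrices have size $M$ and $t_k=\frac1k{\rm Tr}\,\Lambda^{-k}$.

\begin{remark}
For $N=0$, \eqref{G} is the transform of half-differentials associated in \cite{ABDKS} with $x=z^r$, $y=z^{-q}$. By \cite[Corollary 3.17]{ABDKS}, $\tau$ is then the partition function of the differentials which are $x$--$y$ dual to the trivial ones. By \cite[Section 2]{BCGS} this is the descendant potential of $\Theta^{r,m}$, up to a rescaling of $\hbar$ and of the times. No proof below uses this identification.
\end{remark}

\subsection{Two actions of the Weyl algebra}
Let $\cA$ be the algebra generated by $x$ and $y$ with $[y,x]=r\hbar$, and let $\theta=xy/(r\hbar)$. The \emph{weight} is the eigenvalue of ${\rm ad}\,\theta$, so $x^ay^b$ has weight $a-b$. We define two representations of $\cA$ by
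\be\label{pi}
\begin{aligned}
\pi(x)&=z^r,&\qquad\pi(y)&=z^{-r}\bigl(z^m+\hbar(\tD-\alpha)\bigr),\\
\tilde\pi(x)&=\bigl(z^m+\thb(\tD-\tilde\alpha)\bigr)z^q,&\tilde\pi(y)&=z^{-q}.
\end{aligned}
\ee

\begin{lemma}\label{Lint}
$\pi(f)\,\tG=\tG\,\tilde\pi(f)$ for all $f\in\cA$.
\end{lemma}
\begin{proof}
On the integral in \eqref{G} the operator $\pi(y)$ acts as $\hbar z^{1-r}\p_z$, which brings down $\zeta^{-q}$. This is the claim for $y$. Integration by parts gives $z^r\tG z^{-q}=\tG\bigl(z^m+\thb(\tD-\tilde\alpha)\bigr)$, which is the claim for $x$.
\end{proof}

Let $\pi_0$ and $\tilde\pi_0$ be obtained by deleting $z^m$ from \eqref{pi}. Then
\[
\pi(f)=e^{-z^m/m\hbar}\,\pi_0(f)\,e^{z^m/m\hbar},\qquad
\tilde\pi(f)=e^{-z^m/m\thb}\,\tilde\pi_0(f)\,e^{z^m/m\thb}.
\]
An element of weight zero is uniquely of the form $\Delta P(\theta)=P(\theta+1)-P(\theta)$, where $P$ is a polynomial with $P(0)=0$. Let $\kappa$ be the linear function on $\cA$ which vanishes in nonzero weights and satisfies
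\be
\kappa(\Delta P(\theta))=\sum_{i=0}^{r-1}P\Bigl(\frac{i-\alpha}r\Bigr)-\sum_{i=0}^{q-1}P(\beta_i).
\ee
We put
\be\label{rho}
\rho(f)=\wh{\pi_0(f)}\Big|_{\wh J_{-m}\mapsto\wh J_{-m}-1/\hbar}-\kappa(f),\qquad
\tilde\rho(f)=\wh{\tilde\pi_0(f)}\Big|_{\wh J_{-m}\mapsto\wh J_{-m}-1/\thb}.
\ee
On $\cF$ these substitutions are the conjugations by $\exp(\wh J_m/m\hbar)$ and $\exp(\wh J_m/m\thb)$, and both of these operators fix $1$. Therefore $\rho(f)$ and $\tilde\rho(f)$ differ from $\wh{\pi(f)}$ and $\wh{\tilde\pi(f)}$ by constants. Note that $\rho(1)=\tilde\rho(1)=0$.

\begin{proposition}\label{Pint}
$\rho(f)\,\wh G=\wh G\,\tilde\rho(f)$ for all $f\in\cA$.
\end{proposition}
\begin{proof}
By Lemma \ref{Lint} and \eqref{conj}, $\rho(f)-\wh G\tilde\rho(f)\wh G^{-1}$ is a constant. So $\wh G$ intertwines $[\tilde\rho(f),\tilde\rho(g)]$ with $[\rho(f),\rho(g)]$ for all $f$ and $g$.

If $f$ has weight $w\neq0$, then $[\rho(\theta),\rho(f)]=w\rho(f)$, because $\wh{\pi_0(\theta)}=-\wh L_0/r$ and $\wh{\pi_0(f)}$ has degree $-rw$. The same holds for $\tilde\rho$, and the claim follows. If $f=\Delta P(\theta)$, then $f=[g,x]$ with $g=x^{-1}P(\theta)\in\cA$. By \eqref{cocycle},
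\[
[\rho(g),\rho(x)]=\rho(f)-\sum_{i=0}^{q-1}P(\beta_i),\qquad
[\tilde\rho(g),\tilde\rho(x)]=\tilde\rho(f)-\sum_{i=0}^{q-1}P(\beta_i),
\]
and the claim follows again.
\end{proof}

The operators $\rho(f)$ are made explicit by \eqref{boson} and
\be\label{mono}
\pi_0(x^ay^b)=\hbar^bz^{r(a-b)}\prod_{l=0}^{b-1}(\tD-\alpha-rl).
\ee
In particular, $\rho(x^ay^b)$ is a Laurent polynomial in $\hbar$ of degree at most $b$. Its coefficient of $\hbar^j$ has order at most $j+1$ and degree $mj-ra+qb$. Up to an additive constant it equals $\wh J_{ra-qb}+O(\hbar)$.

\section{Higher BGW tau-functions}\label{S4}

In this section $q=1$, so $r=m+1$, $\thb=r\hbar$ and $\tau=\tau^{(m,N)}$. We say that a system of linear equations \emph{determines} $\tau$ if its solutions in $\oF$ are the multiples of $\tau$.

\subsection{KS algebra and $W^{(3)}$-constraints}
Put $c=y(\theta+N)$. Then $\tilde\pi_0(c)=\p_z$ and $\tilde\pi_0(\theta)=\tD-N$. The elements $f$ with $\tilde\pi_0(f)H_+\subset H_+$ form the subalgebra
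\be
\mathfrak p=\bigoplus_{k\geq0}x^k\CC[\theta]\oplus\bigoplus_{k\geq1}c^k\CC[\theta],
\ee
which is generated by $x$, $\theta$ and $c$. For $f\in\mathfrak p$ we have $\tilde\rho(f)\cdot1=0$, so $\rho(f)\cdot\tau=0$. It follows that $\rho$ and $\tilde\rho$ restrict to homomorphisms of the Lie algebra $\mathfrak p$.

The Kac--Schwarz (KS) operators of \cite{AD} are ${\mathtt a}_m=r\pi(\theta)+N$, ${\mathtt b}_m=\pi(x)$ and ${\mathtt c}_m^N=r\pi(c)$. Up to linear combinations, the $W^{(3)}$-constraints of \cite[Theorems 2 and 4]{AD} are therefore the equations
\be\label{W3}
\rho(x^{k+1})\cdot v=\rho(x^k\theta)\cdot v=\rho(x^k\theta^2)\cdot v=0\quad(k\geq0),\qquad\rho(c)\cdot v=0.
\ee

\begin{lemma}\label{Lp}
As a Lie algebra, $\mathfrak p$ is generated by $1$, $x$, $c$ and $\theta^2$, and $\mathfrak p=[\mathfrak p,\mathfrak p]+\CC$. In particular, \eqref{W3} is equivalent to $\rho(\mathfrak p)\cdot v=0$.
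\end{lemma}
\begin{proof}
Let $p\in\CC[\theta]$. From $[\theta^2,xp]=x(2\theta+1)p$ and $[\theta^2,cp]=c(1-2\theta)p$ we obtain all elements of weight $\pm1$. The commutators $[x^kp,x]=x^{k+1}\Delta p$ and $[c^kp,c]=c^{k+1}(p(\theta-1)-p(\theta))$ give the other nonzero weights. Finally, $[cp,x]=r\hbar\,\Delta\bigl(\theta(\theta+N)p\bigr)$ has degree $\deg p+1$.
\end{proof}

\subsection{A quartic constraint}
Consider the operator of order four
\be\label{Q}
\wh Q=\rho(xy^3)+r\hbar\left(\frac12\rho(y)^2+\Bigl(N+\frac32\Bigr)\rho(y^2)\right).
\ee

\begin{proposition}\label{PQ}
For all $m$ and $N$, the two equations $\p v/\p t_{m+1}=0$ and $\wh Q\cdot v=0$ determine $\tau^{(m,N)}$.
\end{proposition}
\begin{proof}
We have $\tilde\pi_0(xy^3)=r\hbar z^{-2}(\tD-N-2)$, so by \eqref{LM}
\be\label{Q0}
\Bigl(\wh{\tilde\pi_0(xy^3)}+r\hbar\bigl(\tfrac12\wh J_{-1}^2+(N+\tfrac32)\wh J_{-2}\bigr)\Bigr)\cdot1=0.
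\ee
Hence $\wh Q\cdot\tau=0$ by Proposition \ref{Pint}. The operator $\p/\p t_{m+1}=\rho(x)$ also annihilates $\tau$.

For $k\geq0$ the operator $\tilde\rho(xy^k)$ is $-r\hbar\wh L_{1-k}$ plus terms of order at most one. So it is the sum of a vector field $V_k$ and a multiplication operator, and the relations of $\cA$ give $[V_i,V_k]=r\hbar(i-k)V_{i+k-1}$. The operators $\tilde\rho(y^l)$ are multiplications. Since $\wh G^{-1}\rho(x)\wh G$ and $\wh G^{-1}\wh Q\wh G$ annihilate $1$, they are equal to $V_0$ and $V_3$.

Let $v$ be a solution. Then $\wh G^{-1}v$ is annihilated by $V_0$ and $V_3$, hence by $V_2$, hence by all $V_k$ with $k\geq3$. For $k\geq r$,
\[
V_k=-r\hbar\sum_{j\geq1}(j+k-1)\,t_{j+k-1}\frac\p{\p t_j}.
\]
These vector fields are homogeneous, so they annihilate each homogeneous component of $\wh G^{-1}v$. Taking $k$ larger than the degree of a component, we see that this component is constant.
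\end{proof}

\subsection{Completeness of the $W^{(3)}$-constraints}
We need a restriction on the highest weights which occur in $\oF$.

\begin{lemma}\label{Lhw}
Let $u\in\oF$ be a nonzero common eigenvector of the operators $\rho(p(\theta))$, annihilated by $\rho(f)$ for all $f$ of positive weight. Then there are $\lambda_1,\dots,\lambda_r\in\CC$ such that
\be\label{hw}
\rho(\Delta P(\theta))\cdot u=\Bigl(P(-N)-\sum_{i=1}^rP(\lambda_i)\Bigr)u\qquad\text{whenever }P(0)=0.
\ee
\end{lemma}
\begin{proof}
For $\lambda\in\CC^r$ let $\cF_\lambda$ be the tensor product of the $r$ wedge spaces built on $x^{\lambda_i}\CC[x^{\pm1}]$. The central extension of the Lie algebra $\cA[x^{-1}]$, where $y=r\hbar\p_x$, acts on $\cF_\lambda$ with central charge $r$. We use the standard normalization, in which the cocycle vanishes on $\cA$. By \eqref{cocycle}, $\Delta P(\theta)$ then acts on the vacuum by $-\sum_iP(\lambda_i)$.

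Let $W^{(n)}$ be the field whose modes represent the elements $x^k\p_x^{n-1}$. By \cite[Sections 5 and 6]{FKRW}, these fields generate the vertex algebra $W(\mathfrak{gl}_r)$. In particular, each $W^{(n)}$ with $n>r$ is a normally ordered polynomial in $W^{(1)},\dots,W^{(r)}$ and their derivatives, the same for all $\lambda$.

The zero mode of this relation has the form $\sum_\gamma B'_\gamma B''_\gamma=0$. Here $B'_\gamma$ and $B''_\gamma$ are products of a bounded number of modes of $W^{(1)},\dots,W^{(n)}$, they have weights $-w_\gamma$ and $w_\gamma$, and $w_\gamma\to+\infty$. On a highest weight vector the terms with $w_\gamma>0$ vanish. The remaining terms express the eigenvalue of the zero mode of $W^{(n)}$ through those of $W^{(1)},\dots,W^{(n-1)}$.

Let $\cA[x^{-1}]$ act on $\cF$ through $\pi_0$. Sorting the exponents of $z$ modulo $r$ decomposes $\cF$ into a direct sum of modules $\cF_\lambda$, so the relations hold on $\cF$. The sum $\sum_\gamma B'_\gamma B''_\gamma$ converges coefficientwise as a normally ordered series of bounded order in the $\wh J_k$. This series is therefore zero, and it stays zero after the substitution $\wh J_{-m}\mapsto\wh J_{-m}-1/\hbar$. After the substitution $B'_\gamma$ raises degrees by at least $rw_\gamma-\const$. So the sum converges on $\oF$, and the relations apply to $u$.

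In this module $\Delta P(\theta)$ acts as $\rho(\Delta P(\theta))-P(-N)$. Choose $\lambda$ such that \eqref{hw} holds for $\deg P\leq r$. Then $u$ and the vacuum of $\cF_\lambda$ have the same first $r$ eigenvalues. By the relations, all their eigenvalues agree.
\end{proof}

\begin{theorem}\label{T1}
The $W^{(3)}$-constraints \eqref{W3} determine $\tau^{(m,N)}$ if and only if $N\neq0$ or $m\leq2$. Together with the equation $\wh Q\cdot v=0$ they determine it for all $m$ and $N$.
\end{theorem}
\begin{proof}
The second statement follows from Proposition \ref{PQ}. We prove the two directions of the first.

\emph{Uniqueness.} Let $\mathfrak G$ be the Lie algebra of the operators $\wh\tw+\const$ with $\tw$ band. Let $\mathfrak P$ and $\mathfrak A$ be the subalgebras given by $\tw H_+\subset H_+$ and by $\tw\in\tilde\pi_0(\cA)$ respectively. Let $\mathbb V$ be the $\mathfrak G$-module induced from the $\mathfrak P$-module $\CC\cdot1\subset\cF$, with generator ${\bf v}$.

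The corner of any band matrix is the corner of a sum of operators $z^{-k}p(\tD)$ with $k>0$ and $p$ polynomial. So $\mathfrak G=\mathfrak A+\mathfrak P$, and by the Poincar\'e--Birkhoff--Witt (PBW) theorem $\mathbb V$ is also the $\mathfrak A$-module induced from $\mathfrak A\cap\mathfrak P$. By Proposition \ref{Pint}, $\mathfrak A$ acts on $\oF$ through $\wh{\tilde\pi_0(f)}\mapsto\rho(f)$. By Lemma \ref{Lp}, a solution $v$ of \eqref{W3} defines a homomorphism of $\mathfrak A$-modules $\mathbb V\to\oF$ with ${\bf v}\mapsto v$.

Let ${\mathtt E}$ and ${\mathtt E}'$ be the elementary matrices $z^0\mapsto z^{-1}$ and $z^{-1}\mapsto z^0$. The operators $\wh{\mathtt E}$ and $\wh{\mathtt E}'$ generate a copy of $\mathfrak{sl}_2$, for which ${\bf v}$ has highest weight $1$ by \eqref{cocycle}. So $\wh{\mathtt E}'\wh{\mathtt E}^2{\bf v}=0$. Any $\wh{zw(\tD)}$ is a multiple of $\wh{\mathtt E}'$ plus an element which commutes with $\wh{\mathtt E}$ and annihilates ${\bf v}$. These elements generate all $\wh{z^kw(\tD)}$ with $k>0$, so the latter annihilate $\wh{\mathtt E}^2{\bf v}$. Also $[w(\tD),{\mathtt E}]=(w(-1)-w(0)){\mathtt E}$.

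Let $u\in\oF$ be the image of $\wh{\mathtt E}^2{\bf v}$. It is annihilated by $\rho(f)$ for $f$ of positive weight, and
\[
\rho(p(\theta))\cdot u=2\bigl(p(-N-1)-p(-N)\bigr)u.
\]
If $u\neq0$, then Lemma \ref{Lhw} gives, for all $P$ with $P(0)=0$,
\be\label{neg}
\sum_{i=1}^rP(\lambda_i)=2P(-N-1)-3P(-N)+2P(-N+1).
\ee
For $N\neq0$, interpolation shows that $-N$ occurs among the $\lambda_i$ with multiplicity $-3$, which is absurd. For $N=0$, each of $1$ and $-1$ occurs twice, so $r\geq4$. Hence $u=0$ if $N\neq0$ or $m\leq2$.

The degree two part of $\mathbb V$ has dimension three and maps onto that of $\cF$, which has dimension two. The kernel is spanned by $\wh{\mathtt E}^2{\bf v}$. So the expression in \eqref{Q0} sends ${\bf v}$ to a multiple of $\wh{\mathtt E}^2{\bf v}$, and $\wh Q\cdot v$ is a multiple of $u=0$. By Proposition \ref{PQ}, $v$ is a multiple of $\tau$.

\emph{A second solution for $N=0$ and $m\geq3$.} Let $S(z)=z^m/(m\thb)$. Number consecutively the $2m$ rays $\ell_k$ on which $S$ is real, so that $(-1)^kS>0$ on $\ell_k$. Since $m\geq3$, there are disjoint contours $\gamma_1$, with ends along $\ell_0$ and $\ell_2$, and $\gamma_2$, with ends along $\ell_3$ and $\ell_5$. Put
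\be
\mu_{ij}=\int_{\gamma_1}da\int_{\gamma_2}db\;\frac{a^ib^j}{a-b}\,e^{S(b)-S(a)},\qquad
\tK\cdot z^j=\sum_{i\geq0}\mu_{ij}z^{-i-1}\quad(j\geq0),
\ee
and $\tK\cdot z^j=0$ for $j<0$. We have $\mu_{10}-\mu_{01}=\int_{\gamma_1}e^{-S}\int_{\gamma_2}e^{S}\neq0$, because each factor is $\pm(e^{2\pi i/m}-1)$ times a nonzero integral over a ray. So $\wh\tK\cdot1\neq0$.

For $N=0$ the operators $\tilde\pi_0(c)$, $\tilde\pi_0(\theta)$, $\tilde\pi_0(x)$ are $\p_z$, $z\p_z$, $\thb z\p_zz$. By integration by parts, they commute with the transform $h\mapsto\int_{\gamma_2}h(b)\,db/(a-b)$ of rapidly decreasing functions. Likewise, the map $h\mapsto\sum_{i\geq0}z^{-i-1}\int_{\gamma_1}a^ih(a)\,da$ commutes modulo $H_+$ with all differential operators with polynomial coefficients. Since $\tilde\pi(f)=e^{-S}\tilde\pi_0(f)e^S$, it follows that $[\tilde\pi(f),\tK]$ has zero corner for all $f\in\mathfrak p$.

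Therefore $\tilde\rho(f)\wh\tK\cdot1=[\tilde\rho(f),\wh\tK]\cdot1$ is a constant for $f\in\mathfrak p$. This constant vanishes on $[\mathfrak p,\mathfrak p]$, since $\tilde\rho(\mathfrak p)\cdot1=0$. By Lemma \ref{Lp} it vanishes on $\mathfrak p$. So $\wh G\wh\tK\cdot1$ is a nonzero solution of \eqref{W3} without constant term.
\end{proof}

\begin{remark}
For $m=3$ the role of $N$ is visible directly. The elements $x^ic^j\theta^k$ give constraints with leading terms $\p/\p t_n$ for all $n\geq2$. The element $(r\hbar c)^2-x$ gives a constraint with leading term $\wh L_1-N\wh J_1$, which acts on functions of $t_1$ as $-N\p/\p t_1$.
\end{remark}

\subsection{Cut-and-join operators and algebraic topological recursion}
Every $n\geq1$ is uniquely of the form $n=ra-b$ with $a\geq1$ and $0\leq b\leq m$. With $k=b-a$, put
\be
R_{a,b}=\sum_{i=0}^{k-1}(-1)^i\prod_{l=0}^{a-1}(i-k-N-l)\;s_{(k-i,1^i)},
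\ee
so that $R_{a,b}=0$ for $b\leq a$. Since $k<m$, this is a polynomial in the power sums $lt_l$ with $l<m$. We substitute the commuting operators $\rho(y^l)$ for these power sums and define
\be\label{Cn}
\wh C_n=\rho(x^ay^b)-(r\hbar)^aR_{a,b}\bigl(\rho(y),\dots,\rho(y^{m-1})\bigr).
\ee

\begin{theorem}\label{T2}
For all $m$, $N$ and $n\geq1$ we have $\wh C_n\cdot\tau^{(m,N)}=0$, and $\wh C_n=\frac\p{\p t_n}-\sum_{j=1}^m\hbar^j\wh C_{n,j}$ with $\wh C_{n,j}$ independent of $\hbar$. The operators $\wh W_j=\sum_{n\geq1}nt_n\wh C_{n,j}$ have degree $mj$ and order at most $j+2$, and
\be\label{caj1}
m\hbar\frac\p{\p\hbar}\tau^{(m,N)}=\bigl(\hbar\wh W_1+\hbar^2\wh W_2+\dots+\hbar^m\wh W_m\bigr)\cdot\tau^{(m,N)}.
\ee
\end{theorem}
\begin{proof}
We have $\tilde\pi_0(x^ay^b)=(r\hbar)^az^{-k}\prod_{l=0}^{a-1}(\tD-k-N-l)$. By \eqref{hook} the corresponding operator sends $1$ to $(r\hbar)^aR_{a,b}$. This polynomial does not contain $t_m$, so it also equals $\tilde\rho(x^ay^b)\cdot1$. Moreover, $\tilde\rho(y^l)=lt_l$ for $0<l<m$. Proposition \ref{Pint} now gives $\wh C_n\cdot\tau=0$.

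By the remarks after \eqref{mono}, $\rho(x^ay^b)=\wh J_n+O(\hbar)$ and $\rho(y^l)$ are polynomials in $\hbar$ of degrees at most $b$ and $l$. So the second term of \eqref{Cn} is divisible by $\hbar$ and has degree at most $a+k=b$ in $\hbar$. Each monomial of $R_{a,b}$ has at most $a+1$ factors, because $\wh{\tilde\pi_0(x^ay^b)}$ has order $a+1$. Hence $\wh C_{n,j}$ has order at most $j+1$, and its degree is $mj-n$.

It remains to multiply the $n$th constraint by $nt_n$, to sum over $n$, and to use the identity $\wh L_0\cdot\tau=m\hbar\,\p\tau/\p\hbar$, which follows from \eqref{Gexp}.
\end{proof}

For $\tau=\sum_k\hbar^k\tau_k$, equation \eqref{caj1} is the recursion $mk\,\tau_k=\sum_{j=1}^m\wh W_j\cdot\tau_{k-j}$, with $\tau_0=1$ and $\tau_k=0$ for $k<0$. The first constraint which is not linear in $W_{1+\infty}$ appears for $m=3$, where $\wh C_1=\wh Q$.

\section{The general family with two sets of times}\label{S5}

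From now on $q$ is arbitrary. We put $d=\gcd(m,q)$, $m'=m/d$, $q'=q/d$ and $r'=r/d$. In this section $\hbar$ is a formal variable and $\cA$ is an algebra over $\CC[\hbar^{\pm1}]$.

\subsection{Extended tau-function}
We define
\be
Z({\bf t},\tilde{\bf t})=\wh G\cdot\exp\sum_{k\geq1}kt_k\tilde t_k=\sum_\mu(\wh Gs_\mu)({\bf t})\,s_\mu(\tilde{\bf t}),
\ee
so that $Z({\bf t},{\bf0})=\tau({\bf t})$. The new times insert the factor $\exp\sum\tilde t_k\zeta^{-k}$ into \eqref{G}. For $q=1$ this amounts to adding $\sum\tilde t_k{\rm Tr}\,\Phi^k$ to the exponent in \eqref{MM}.

More generally, a linear map $\phi\colon\cF\to\oF[\![\hbar]\!]$ is encoded by the series $\sum_\mu(\phi s_\mu)({\bf t})s_\mu(\tilde{\bf t})$. Replacing $\phi$ by $\phi B$ corresponds to applying the transposed operator $B^\top$ in the variables $\tilde{\bf t}$. Transposition is the anti-automorphism $\wh J_k\mapsto\wh J_{-k}$.

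Consider the element
\be
h=d\,\theta\,(x^{q'}y^{r'}-1)\in\cA,
\ee
built from the reduced equation of the curve $x=z^r$, $y=z^{-q}$. We have
\be
\begin{split}
\pi(x^{q'}y^{r'})&=z^{-mr'}\prod_{l=0}^{r'-1}\bigl(z^m+\hbar(\tD-\alpha-rl)\bigr),\\
\tilde\pi(x^{q'}y^{r'})&=\prod_{l=0}^{q'-1}\bigl(z^m+\thb(\tD-\tilde\alpha-ql)\bigr)\,z^{-mq'}.
\end{split}
\ee
Since $q'\thb=r'\hbar$, both operators are of the form $1+r'\hbar z^{-m}(\tD+\const)+O(\hbar^2)$. Both $\pi(\theta)$ and $\tilde\pi(\theta)$ are $z^m/(r\hbar)+O(1)$. Hence
\be\label{h}
\pi(h)=\tD+h_0+\sum_{j=1}^{r'}\hbar^j\tw_j,\qquad
\tilde\pi(h)=\tD+h_0+\sum_{j=1}^{q'}\hbar^j\tv_j,
\ee
where $\tw_j$ and $\tv_j$ are $z^{-mj}$ times polynomials in $\tD$ of degree at most $j+1$. The two constants $h_0$ agree by Lemma \ref{Lint} at $\hbar=0$.

\subsection{W-constraints}
Let
\be
\mathcal J_k=\wh J_k({\bf t})+N\delta_{k,0}-\frac{\delta_{k,-m}}\hbar,\qquad
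\widetilde{\mathcal J}_k=\wh J_k(\tilde{\bf t})+N\delta_{k,0}-\frac{\delta_{k,m}}{\thb}.
\ee
Let $\mathcal L_k,\mathcal M_k$ and $\widetilde{\mathcal L}_k,\widetilde{\mathcal M}_k$ be built from these modes in the same way as $\wh L_k,\wh M_k$ are built from the $\wh J_k$.

\begin{theorem}\label{T3}
For all $m$, $q$ and $N$ the series $Z$ satisfies
\be\label{three}
\begin{split}
\bigl(\mathcal J_r+\thb\widetilde{\mathcal L}_{-q}\bigr)\cdot Z&=0,\\
\Bigl(\hbar\mathcal L_r+\thb^2\bigl(\widetilde{\mathcal M}_{-q}+\tfrac{q^2-1}{12}\widetilde{\mathcal J}_{-q}\bigr)\Bigr)\cdot Z&=0,\\
\Bigl(\hbar^2\bigl(\mathcal M_{-2r}+\tfrac{r^2-1}{12}\mathcal J_{-2r}\bigr)-\widetilde{\mathcal J}_{2q}\Bigr)\cdot Z&=0.
\end{split}
\ee
The solutions of \eqref{three} in $\CC[\![{\bf t},\tilde{\bf t},\hbar]\!]$ are exactly the series $\sum_\mu a_\mu(\hbar)(\wh Gs_\mu)({\bf t})s_\mu(\tilde{\bf t})$ in which $a_\mu$ depends only on the $d$-core of $\mu$. In particular, every solution restricts at $\tilde{\bf t}={\bf0}$ to a multiple of $\tau^{(m,q,N)}$, and for $d=1$ every solution is a multiple of $Z$.
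\end{theorem}
\begin{proof}
Put ${\mathtt e}_k=\tD+\frac{k+1}2-N$. The images of $x$, $xyx$, $y^2$ under $\pi_0$ are
\[
z^r,\qquad\hbar z^r{\mathtt e}_r,\qquad\hbar^2z^{-2r}\bigl({\mathtt e}_{-2r}^2-r^2/4\bigr),
\]
and under $\tilde\pi_0$ they are $\thb z^q{\mathtt e}_q$, $\thb^2z^q{\mathtt e}_q^2$, $z^{-2q}$. By \eqref{LM}, the operators in \eqref{three} are therefore $\pm(\rho(f)-\tilde\rho(f)^\top)$ for these three elements $f$. By Proposition \ref{Pint}, the series of a map $\wh G\psi$ solves \eqref{three} if and only if $\psi$ commutes with the three operators $\tilde\rho(f)$.

These three elements generate $\cA$ as a Lie algebra. Indeed, $[y^2,x]=2r\hbar y$ and $[y,x]=r\hbar$, and $[xyx,x^k]=kr\hbar x^{k+1}$ gives all powers of $x$. Further, $({\rm ad}\,y^2)^bx^{a+b}$ is a nonzero multiple of $\hbar^bx^ay^b$ plus terms of lower total degree. So the condition on $\psi$ is that it commutes with all of $\tilde\rho(\cA)$.

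Let $\mathcal B$ be the span of the matrices $z^{dk}\tD^j$, $k\in\ZZ$, $j\geq0$. All coefficients of the powers of $\hbar$ in $\tilde\pi(f)$ lie in $\mathcal B$. Conversely, $\tilde\pi(x^ay^bh^j)=z^{ra-qb}(\tD+h_0)^j+O(\hbar)$, and these leading terms span $\mathcal B$.

Let $\psi=\sum_n\hbar^n\psi_n$ commute with $\tilde\rho(\cA)$. Then $\psi_0$ commutes with $\wh{\mathcal B}$, hence with $\tilde\rho(\cA)$, and we can repeat the argument for $(\psi-\psi_0)/\hbar$. Thus the condition is that every $\psi_n$ commutes with $\wh{\mathcal B}$.

The operators $\wh{\tD^j}$ are diagonal in the Schur basis and separate partitions, so $\psi_n$ must be diagonal. By the Murnaghan--Nakayama rule, a diagonal operator commutes with $\wh J_{-d}$ only if its eigenvalues depend only on the $d$-core. Conversely, $\wh{\mathcal B}$ preserves $d$-cores, so every such operator commutes with it.
\end{proof}

\subsection{Cut-and-join operators}

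\begin{theorem}\label{T4}
For all $m$, $q$ and $N$, with $\tw_j$ and $\tv_j$ defined by \eqref{h},
\be\label{caj2}
m\hbar\frac\p{\p\hbar}Z=\Bigl(\sum_{j=1}^{r'}\hbar^j\wh\tw_j-\sum_{j=1}^{q'}\hbar^j\wh\tv_j^{\top}\Bigr)\cdot Z,\qquad
Z\big|_{\hbar=0}=\exp\sum_{k\geq1}kt_k\tilde t_k.
\ee
This recursion is the shortest possible. If $Z$ satisfies an equation of this form with any $\tw_j,\tv_j\in z^{-mj}\CC[\tD]$ and with upper limits $\ell$ and $\tilde\ell$, then $\ell\geq r'$ and $\tilde\ell\geq q'$.
\end{theorem}
\begin{proof}
Put $\tw=\sum\hbar^j\tw_j$ and $\tv=\sum\hbar^j\tv_j$. The differential equation says that $m\hbar\,\p_\hbar\wh G=\wh\tw\wh G-\wh G\wh\tv$. On negative matrices the map $\tw\mapsto\wh\tw$ is injective, and \eqref{conj} has no constant. So the equation is equivalent to $m\hbar\,\p_\hbar\tG=\tw\tG-\tG\tv$. By \eqref{Gexp} we have $m\hbar\,\p_\hbar\tG=[\tG,\tD]$, and the equation becomes
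\be\label{AB}
(\tD+\tw)\,\tG=\tG\,(\tD+\tv).
\ee
For the operators \eqref{h} this is Lemma \ref{Lint} with $f=h$.

Now let \eqref{AB} hold for some $\tw$ and $\tv$. We may assume that $\ell$ and $\tilde\ell$ are the exact degrees of $\tD+\tw$ and $\tD+\tv$ in $\hbar$. Substituting $\tD=r\pi(\theta)+\alpha-z^m/\hbar$, we write $\tD+\tw$ as a finite sum $\sum_{j\leq\ell}z^{-mj}a_j(\pi(\theta))$ with $a_\ell\neq0$. This is its decomposition into eigenvectors of ${\rm ad}\,\pi(\theta)$, and the lowest eigenvalue is $-m\ell/r$. In the same way, the lowest eigenvalue of ${\rm ad}\,\tilde\pi(\theta)$ in $\tD+\tv$ is $-m\tilde\ell/q$.

Conjugation by $\tG$ identifies the two decompositions, so $(\ell,\tilde\ell)=(nr',nq')$ for an integer $n\geq0$. Finally, $n\neq0$ because $\tG$ depends on $\hbar$.
\end{proof}

\section{The general family with one set of times}\label{S6}

In this section we decide when the second set of times is unnecessary. Again $\hbar$ is a nonzero number. Let $\mathcal U$ be the algebra of operators on $\oF$ generated by $W_{1+\infty}$. A \emph{polynomial W-constraint} is an element of $\mathcal U$ which annihilates $\tau$. The operators in \eqref{W3}, \eqref{Q} and \eqref{Cn} are examples.

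\begin{theorem}\label{T5}
For every $N$ the following are equivalent.
\begin{enumerate}
\item The polynomial W-constraints determine $\tau=\tau^{(m,q,N)}$.
\item There is a cut-and-join equation $\wh L_0\cdot\tau=\sum_{j=1}^\ell\hbar^j\wh W_j\cdot\tau$ with $\wh W_j\in\mathcal U$ of degree $mj$.
\item $m=1$ or $q$ divides $m$.
\end{enumerate}
In all cases the common kernel of the polynomial W-constraints in $\oF$ has dimension at least $1+(m-1)(q-d)$.
\end{theorem}

Induction on the degree shows that (2) implies (1). In Section \ref{S61} we prove that (3) implies (2). In Section \ref{S62} we prove the dimension bound, which shows that (1) implies (3).

\subsection{Construction of the cut-and-join operators}\label{S61}
Let $\widetilde{\mathcal U}$ be the $\CC[\hbar^{\pm1}]$-algebra generated by $\tilde\rho(\cA)$. It contains the operators $\wh J_{-ql}=\tilde\rho(y^l)+\const$. It suffices to find
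\be\label{B}
B=\wh L_0+\sum_{j\geq1}\hbar^jB_j\in\widetilde{\mathcal U},\qquad\deg B_j=mj,\qquad B\cdot1=0.
\ee
Indeed, $\wh GB\wh G^{-1}$ has the same form and annihilates $\tau$. By Proposition \ref{Pint} it is a Laurent polynomial in $\hbar$ with coefficients in $\mathcal U$.

For $m=1$ take $f=(r\hbar)^qy\,\theta\prod_{i=0}^{q-1}(\theta-\beta_i)-\theta$. Then $\tilde\rho(f)\cdot1=0$ by \eqref{hook}, and $\tilde\pi(f)=\tD+\const+O(\hbar)$. So $B=-\tilde\rho(f)$ works.

For $q=1$ take $B=-\wh{\tilde\pi(h)}+\hbar\,(\wh\tv_1\cdot1)$. The second term is the multiplication by a polynomial, so it lies in $\widetilde{\mathcal U}$.

It remains to treat $m=qn$ with $q\geq2$. Put $J(\zeta)=\sum_k\wh J_k\zeta^{-k}$ and
\[
\wh P_{i,k}=(-1)^{i-1}iq\,\wh{z^{-qk}\tD^{i-1}},\qquad i,k\geq1.
\]
These operators come from $\tilde\pi_0(\cA)$. By \eqref{boson}, the terms of top order in $\wh P_{i,k}$ form the coefficient of $\zeta^{qk}$ in the power sum $p_i=\sum_{\omega^q=1}J(\omega\zeta)^i$, where the $\wh J_k$ are treated as commuting variables. We give $\wh P_{i,k}$ \emph{spin} $i$ and \emph{level} $k$, and extend both additively to products. Let $E(p_1,\dots,p_{q+1})$ be the coefficient of $X^{q+1}$ in $\exp(-\sum p_iX^i/i)$. It vanishes on the power sums of $q$ quantities. Let $\wh E_k$ be the coefficient of $\zeta^{qk}$ in $E$ evaluated on the series $\sum_{l\geq1}\wh P_{i,l}\zeta^{ql}$, with the factors in any order.

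\begin{lemma}\label{Lrel}
There is an operator $\wh R_k$ with $\wh R_k\cdot1=0$ such that $\wh R_k-\wh E_k$ is a combination of products of the $\wh P_{i,l}$ of level $k$ and spin at most $q$.
\end{lemma}
\begin{proof}
A product of spin $\sigma$ sends $1$ to a polynomial whose monomials have at most $\sigma$ factors. The part with exactly $\sigma$ factors is the corresponding product of the $\bar p_{i,l}$, where $\bar p_{i,l}$ is the coefficient of $\zeta^{ql}$ in $q(\sum_jjt_j\zeta^j)^i$. In particular, the monomials of $\wh E_k\cdot1$ have at most $q$ factors.

For $i\leq q$ the last variable on which $\bar p_{i,l}$ depends is $t_{ql-i+1}$. These indices are distinct, so the $\bar p_{i,l}$ with $i\leq q$ are algebraically independent. Hence the ordered products of level $k$ of the $\wh P_{i,l}$ with $i\leq q$ send $1$ to polynomials with linearly independent top parts.

All products of level $k$ send $1$ into the span of the $s_\lambda$ with $|\lambda|=qk$ and empty $q$-core. The dimension of this span is the number of $q$-tuples of partitions of total size $k$, which is also the number of our ordered products. So these give a basis. By the independence of the top parts, the expansion of $\wh E_k\cdot1$ in this basis involves only spins at most $q$.
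\end{proof}

Substitute $\wh J_{-m}\mapsto\wh J_{-m}+\xi$ in $\wh R_k$, where $\xi=-1/\thb$. We obtain an element $R_k\in\widetilde{\mathcal U}$ which annihilates $1$. Its coefficient of $\xi^j$ has order at most $q+1-j$ and degree $qk-mj$. The terms of order exactly $q+1-j$ come from $\wh E_k$, and we now compute them for $j\geq q-1$.

Put $\eta=\xi\zeta^m$. Since $q\mid m$, the power sums become $p_i=\sum_\omega(\eta+J(\omega\zeta))^i$. Let $(\cdot)^-$ denote the part with nonpositive powers of $\zeta$. The terms in question form the coefficient of $\zeta^{qk}X^{q+1}$ in
\be\label{symb}
\prod_{\omega^q=1}\bigl(1-X\eta-XJ(\omega\zeta)\bigr)\,\exp\sum_{i\geq1}\frac{p_i^-X^i}i.
\ee
Let $A=\sum_\omega J(\omega\zeta)=q\sum_l\wh J_{ql}\zeta^{-ql}$ and $T=\frac12\sum_\omega J(\omega\zeta)^2$. The constant term of $T$ is $q\wh L_0$. The product in \eqref{symb} is $(1-X\eta)^q-X(1-X\eta)^{q-1}A+O(J^2)$, and
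\[
p_i^-/i=(\eta^{i-1}A)^-+(i-1)(\eta^{i-2}T)^-+O(J^3).
\]

Take $k=m-l$ with $1\leq l<m$. The coefficient of $\xi^{q+1}$ in $R_k$ is a constant of nonzero degree, so it vanishes. The coefficient of $\xi^q$ is a multiple of $\wh J_{ql}$. This mode occurs in $(\eta^jA)^-$ exactly when $j\leq l/n$, so the multiple is
\[
q\sum_{0\leq j\leq l/n}(-1)^{q-j}\binom qj=q\,(-1)^{q-\lfloor l/n\rfloor}\binom{q-1}{\lfloor l/n\rfloor}\neq0.
\]
Rescaling $R_{m-l}$, we get elements $C_l=\wh J_{ql}+O(\hbar)$ of $\widetilde{\mathcal U}$ which annihilate $1$.

For $l=n$ we also need the coefficient of $\xi^{q-1}$, which has degree zero. The constant term of $T$ enters only through $i=2$ and contributes $(-1)^{q-1}q^2\wh L_0$. The square of the exponent contains only modes $\wh J_{ql}$ with $l>0$, so it does not contribute. The cross term contributes a multiple of $\wh J_{-ql}\wh J_{ql}$ for each $l\geq1$, proportional to $\sum_{j\leq l/n}(-1)^j\binom{q-1}j$. This sum vanishes for $l\geq m$ because $q\geq2$. Thus, for some numbers $\gamma_l$,
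\[
\frac{R_{m-n}}{q(-\xi)^{q-1}}=(q-1)\xi\wh J_m+q\wh L_0+\sum_{l=1}^{m-1}\gamma_l\wh J_{-ql}\wh J_{ql}+\const+O(\hbar).
\]
The operator $\wh L_0+\xi\wh J_m=-q\tilde\rho(\theta)$ annihilates $1$. Subtract $q-1$ times this operator, and subtract $\sum\gamma_l\wh J_{-ql}C_l$. The result is $\wh L_0+\const+O(\hbar)$. It annihilates $1$, so the constant is zero and we have found \eqref{B}.

\subsection{Additional solutions}\label{S62}
We may assume $m\geq2$. We write $x$ and $\theta$ for $\pi(x)$ and $\pi(\theta)$, and put $\phi_j=\tG\cdot z^j$. By Lemma \ref{Lint}, $\cW$ is stable under $x$ and $\theta$, and it is a free $\CC[x]$-module with basis $\phi_0,\dots,\phi_{r-1}$. So $\mathcal E=\cW[x^{-1}]\subset H$ is a connection of rank $r$ on $\CC^*$, with a regular singularity at $x=0$. The additional solutions come from its infinitesimal deformations, and the count below is that of the index of rigidity \cite{Katz}.

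\begin{lemma}\label{Lmon}
The monodromy of $\mathcal E$ at $x=0$ has the eigenvalue $1$ with multiplicity at least $m$, and its other eigenvalues are simple. Its centralizer has dimension $m^2+q$.
\end{lemma}
\begin{proof}
Lemma \ref{Lint} gives $r\hbar(\theta-\beta_j)\phi_j=\phi_{j+m}$ and $r\hbar x^{-1}\theta\phi_j=\phi_{j-q}$. Applying the first relation $q'$ times and the second $m'$ times, we get
\be\label{hyp}
Q_j(\theta)\phi_j=x^{m'}\phi_j,\qquad Q_j(\theta)=(r\hbar)^{r'}\prod_{i=0}^{m'-1}(\theta-i)\prod_{l=0}^{q'-1}(\theta-\beta_{j+lm}).
\ee
The series $\theta^k\phi_j$ with $0\leq j<d$ and $0\leq k<r'$ have leading exponents $j+km$, which are distinct modulo $r$. So over $\CC(x)$ the connection is the direct sum of the $d$ equations \eqref{hyp} with $0\leq j<d$. Its exponents at $0$ are $m$ integers and the $q$ numbers $\beta_{j+lm}$. The latter are distinct modulo $\ZZ$.

A Laurent series $\sum a_kx^k$ solves \eqref{hyp} if and only if $Q_j(k)a_k=a_{k-m'}$. Each residue class modulo $m'$ contains a root of $Q_j$. In this class the coefficients below the largest root vanish, the coefficient at it is free, and the others are determined by it. So the eigenvalue $1$ has geometric multiplicity $dm'=m$.

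If no $\beta_{j+lm}$ is an integer, the centralizer has dimension $m^2+q$. Otherwise the eigenvalue $1$ has Jordan type $(2,1^{m-1})$, and the dimension is $(m^2+1)+(q-1)$.
\end{proof}

Define a matrix ${\mathtt F}$ by ${\mathtt F}\cdot z^{rk+j}=x^k\phi_j$ for $k\in\ZZ$ and $0\leq j<r$. Then ${\mathtt F}-1$ is negative and ${\mathtt F}H_+=\cW$, so $\wh F\cdot1=\tau$. Let $\mathcal D$ be the algebra generated by $x^{\pm1}$ and $\theta$. For $\tw\in\mathcal D$ the matrix ${\mathtt F}^{-1}\tw{\mathtt F}$ is band. Let $\mathcal U_r\subset\mathcal U$ be the algebra generated by $1$ and $\wh{\mathcal D}$.

\begin{lemma}\label{Ldef}
The common kernel of the elements of $\mathcal U_r$ which annihilate $\tau$ has dimension at least $1+(m-1)(q-d)$.
\end{lemma}
\begin{proof}
Consider $\nabla={\rm ad}\,\theta$ on ${\rm End}\,\mathcal E={\rm Mat}_r(\CC[x^{\pm1}])$. For a connection on $\CC^*$, Deligne's index formula \cite[II.6]{Del} says that $\dim{\rm coker}\,\nabla-\dim\ker\nabla$ is the sum of the irregularities at $0$ and $\infty$.

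The irregularity at $0$ vanishes. At $\infty$ the exponential factors of $\mathcal E$ are $\exp(-(\omega z)^m/m\hbar)$ with $\omega^r=1$, each repeated $d$ times. So ${\rm End}\,\mathcal E$ has $r(r-d)$ slopes equal to $m/r$ and the others zero, and its irregularity is $m(r-d)$. The kernel of $\nabla$ contains the $d$ projections onto the residue classes of the exponents of $z$ modulo $d$. Hence $\dim{\rm coker}\,\nabla\geq m(r-d)+d$.

Under the pairing ${\rm Res}\,{\rm tr}(KK')\,dx/x$, the dual of the cokernel is the space of two-sided formal series $K=\sum_{k\in\ZZ}K_kx^k$ with $\nabla K=0$. Those without negative powers converge near $0$, since the singularity is regular, and they commute with the monodromy. By Lemma \ref{Lmon}, the quotient by these has dimension at least
\[
m(r-d)+d-m^2-q=(m-1)(q-d).
\]

In the basis $x^k\phi_j$, such a $K$ defines a matrix $\tK$ which commutes with ${\mathtt F}^{-1}\mathcal D{\mathtt F}$. Its corner vanishes only if $K$ has no negative powers. For $\tw\in\mathcal D$, the commutator of $\wh F^{-1}\wh\tw\wh F$ with $\wh\tK$ is a constant. By the Jacobi identity this constant vanishes on $[\mathcal D,\mathcal D]$, and $[\mathcal D,x]=\mathcal D$. So $\wh\tK$ commutes with $\wh F^{-1}\mathcal U_r\wh F$.

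If $B\in\mathcal U_r$ annihilates $\tau$, it follows that $B\wh F\wh\tK\cdot1=\wh F\wh\tK\wh F^{-1}B\cdot\tau=0$. The solutions $\wh F\wh\tK\cdot1$ have no constant term and span a space of dimension at least $(m-1)(q-d)$.
\end{proof}

The following lemma completes the proof of Theorem \ref{T5}.

\begin{lemma}
Every polynomial W-constraint lies in the left ideal of $\mathcal U$ generated by the elements of $\mathcal U_r$ which annihilate $\tau$.
\end{lemma}
\begin{proof}
The differential operators with Laurent polynomial coefficients decompose into the eigenspaces $z^k\CC[\theta]$ of ${\rm ad}\,\theta$. The algebra $\mathcal D$ is the sum of those with $r\mid k$. Let $\mathcal D'$ be the sum of the others.

We first show that ${\mathtt F}^{-1}\tv{\mathtt F}$ has a corner of infinite rank for every nonzero $\tv\in\mathcal D'$. The $\tv\in\mathcal D'$ for which $(\tv\cW+\cW)/\cW$ is finite-dimensional form a space stable under ${\rm ad}\,\theta$ and ${\rm ad}\,x$. If this space is nonzero, it therefore contains some $z^k$ with $r\nmid k$. The finite-dimensional $\CC[x]$-module $(z^k\cW+\cW)/\cW$ is torsion, so $z^k$ preserves $\CC(x)\cW$. Since $\theta z^k=z^k(\theta+k/r)$, the spectrum of the monodromy, with multiplicities, is then invariant under multiplication by $e^{2\pi ik/r}\neq1$. This contradicts Lemma \ref{Lmon}, as $m\geq2$.

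By the PBW theorem, any $B\in\mathcal U$ is a finite sum $\sum_{\bf a}\wh\tv_1^{\,a_1}\cdots\wh\tv_n^{\,a_n}B_{\bf a}$, with linearly independent $\tv_i\in\mathcal D'$ and with $B_{\bf a}\in\mathcal U_r$. Let $B\cdot\tau=0$. We must show that the polynomials $u_{\bf a}=\wh F^{-1}B_{\bf a}\cdot\tau\in\cF$ all vanish. Suppose not, and let $\nu$ be the largest $|{\bf a}|$ with $u_{\bf a}\neq0$.

Choose $L$ such that every wedge occurring in some $u_{\bf a}$ contains all $z^j$ with $j\geq L$ and no $z^i$ with $i<-L$. In $\wh F^{-1}B\cdot\tau$, consider the wedges in which exactly $\nu$ of the former are absent and exactly $\nu$ of the latter are present. Each factor $\wh F^{-1}\wh\tv_k\wh F$ raises either number by at most one. So this part of the series is
\[
\sum_{|{\bf a}|=\nu}\Omega_1^{a_1}\cdots\Omega_n^{a_n}\,u_{\bf a}=0,\qquad
\Omega_k=\sum_{i<-L,\;j\geq L}({\mathtt F}^{-1}\tv_k{\mathtt F})_{ij}\,\psi_i\psi_j^*.
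\]
Here $\psi_i$ inserts $z^i$ and $\psi_j^*$ removes $z^j$. These operators anticommute and do not affect the exponents in $[-L,L)$. So we reach a contradiction once we show that the monomials of degree $\nu$ in the $\Omega_k$ are linearly independent in the completed exterior algebra.

Regard $\Omega=(\Omega_1,\dots,\Omega_n)$ as a bilinear map $X\times Y\to\CC^n$ on two spaces of finitely supported sequences. By the first step, its values on any pair of subspaces of finite codimension span $\CC^n$. So we can successively choose finite-dimensional subspaces $X_i\subset X$ and $Y_i\subset Y$, $1\leq i\leq\nu$, such that $\Omega(X_i,Y_i)$ spans $\CC^n$ and $\Omega(X_i,Y_j)=0$ for $i\neq j$. Let $P$ be a homogeneous polynomial of degree $\nu$, and let $x_i\in X_i$, $y_i\in Y_i$. Up to a nonzero factor, the value of $P(\Omega)$ on $(x_1,y_1,\dots,x_\nu,y_\nu)$ is the polarization of $P$ at the vectors $\Omega(x_i,y_i)$. Hence $P(\Omega)=0$ implies $P=0$.
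\end{proof}

\begin{remark}
The solutions of Lemma \ref{Ldef} also satisfy every equation $\sum_nnt_nB_n\cdot v=0$ in which the $B_n$ are polynomial W-constraints. So for $m\geq2$ and $q\nmid m$, no cut-and-join equation in one set of times can be obtained in the way \eqref{caj1} was. We do not know whether some differential operator of finite order, not derived from W-constraints, determines the tau-function in these cases.
\end{remark}

\end{document}
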